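# One identity for Kupershmidt's quadratic Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupershmidt proved that an $\mathcal O$-operator on a differential-difference Lie algebra $\mathfrak g$ defines quadratic Poisson brackets on $\mathfrak g^*$ and on $V\oplus V^*$, for every module $V$. These brackets are natural, are compatible with the classical brackets, carry Poisson actions, and are related by the Clebsch map. We give a short, self-contained proof in the original generality. It rests on one identity, which is the definition of an action with field-dependent arguments substituted into it. The proof also applies to nonlinear actions.

## 1. Previous results and what is new

The main result of [K] is the construction of quadratic brackets in its §§6, 8 and 9. We collect it as Theorem 1 below. Since [K] does not label one statement as its main theorem, §5 also proves the three statements that it calls theorems.

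**Finite dimensions.** The bracket on $\mathfrak g^*$ is treated by Kupershmidt and Stoyanov [KS], and the bracket on $V\oplus V^*$ by Zakrzewski [Z]. The simplest proof I know is [Z, Lemma 4.1]. One pushes $r\in\Lambda^2\mathfrak g$ forward to a bivector $r_M$ on a $\mathfrak g$-manifold. Schouten calculus then gives $[r_M,r_M]=[r,r]_M$, and $[r_M,\pi]=0$ for invariant $\pi$.

This argument writes $r_M$ as a finite sum of products of fundamental vector fields. A differential $\mathcal O$-operator has no such expression in general [K, §3]. For Lie conformal algebras, which have one derivation and no shifts, a tensor description can be recovered using $\lambda$-brackets [HB].

**The general case.** The only proof I know is Kupershmidt's. It consists of nine separate verifications: five on $\mathfrak g^*$, one for the Clebsch map, and three on $V\oplus V^*$. The last three are split into cases, although Remark 9.26 of [K] notes that the Jacobi cases can be merged. The proof relies on three reductions to linear Hamiltonians: a Jacobi criterion quoted from the author's monograph, Proposition 5.24, and Theorem 5.39.

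**What is new.** We prove the differential-difference analogue of Zakrzewski's lemma (Theorem 3) directly from the Leibniz rule and one identity (Lemma 2).

- No reduction to linear Hamiltonians, Hamiltonian criterion, Schouten bracket or case distinction is needed. No result of [K] is used.
- The same few lines treat $\mathfrak g^*$, $V\oplus V^*$ and every other action, linear or not. They compute the Jacobiator for every skew operator.
- Compatibility with the constant bracket is an instance of the same theorem, for an affine action.

The form of Theorem 3 comes from [Z]. Lemma 2 can be read as $d^2=0$ for an action algebroid. That viewpoint goes back to Gelfand and Dorfman [GD] and to Mackenzie and Xu [MX]; see [KL, DLV] for algebroids in field theory. We do not need to construct the algebroid.

## 2. Setting and statement

### Operators

Let $R$ be a commutative ring with commuting derivations $\partial_1,\dots,\partial_m$ and an action of a group $\Gamma$ by automorphisms commuting with them. Ring extensions and morphisms respect this structure. The finite-dimensional case is $m=0$, $\Gamma=1$, with $R$ a field.

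Let $S$ be an extension of $R$, and let $\theta$ range over the symbols $\gamma\partial^\sigma$, with $\gamma\in\Gamma$ and $\sigma\in\mathbb N^m$. For a tuple $w$ of indeterminates, $S[w]$ is the polynomial ring in all the $\theta w_i$. An *operator over $S$* is a matrix of finite sums $\sum s_\theta\theta$ with $s_\theta\in S$. Multilinear operators are defined likewise. Put

$$
\textstyle\int:S\to S\big/\big(\sum_j\partial_jS+\sum_\gamma(\gamma-1)S\big),
\qquad \langle\alpha,\xi\rangle=\int\sum_i\alpha_i\xi_i .
$$

Integration by parts gives each operator $A$ an adjoint $A^\dagger$. We call $A$ *skew* if $A^\dagger=-A$.

As in [K], axioms are required to hold over all extensions, so we may adjoin new indeterminates $X,Y$ to $R$ at any time. A vector $\alpha$ is determined by $\langle\alpha,X\rangle$, as one sees by taking the variational derivative in $X$. We also use the following observation.

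> **Substitution.** Let $T$ be a bilinear operator over $S$. If $\int T(X,Y)=0$ for new indeterminates $X,Y$, then $\int T(\xi,\eta)=0$ for all vectors $\xi,\eta$ over $S$.

To see this, apply the morphism $S[X,Y]\to S$ given by $X\mapsto\xi$, $Y\mapsto\eta$. It carries the kernel of $\int$ into the kernel of $\int$.

### $\mathcal O$-operators

A *Lie algebra* $\mathfrak g$ is $R^N$ with a Lie bracket given by a bilinear operator over $R$. Modules and homomorphisms are also given by operators over $R$. Dual modules, including $\mathfrak g^*$, are defined by $\langle X\cdot\alpha,v\rangle=-\langle\alpha,X\cdot v\rangle$.

For a skew operator $\mathcal O:\mathfrak g^*\to\mathfrak g$ over $R$, put

$$[h,f]_{\mathcal O}=\mathcal Oh\cdot f-\mathcal Of\cdot h .$$

We call $\mathcal O$ an *$\mathcal O$-operator* if $\mathcal O[h,f]_{\mathcal O}=[\mathcal Oh,\mathcal Of]$. Skewness gives $\langle k,\mathcal O(\xi\cdot f)\rangle=\langle f,[\xi,\mathcal Ok]\rangle$, and hence

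$$
c_{\mathcal O}(h,f,k):=\sum_{\rm cyc}\langle h,[\mathcal Of,\mathcal Ok]\rangle
=\big\langle k,\,[\mathcal Oh,\mathcal Of]-\mathcal O[h,f]_{\mathcal O}\big\rangle. \tag{1}
$$

Thus $\mathcal O$ is an $\mathcal O$-operator exactly when $c_{\mathcal O}=0$.

### Brackets and actions

Let $C=R[w]$. A *functional* is an element of $\int C$. For a vector $v$ over $C$, the *evolutionary derivation* $E_v$ is the $R$-linear derivation with $E_v(\theta w_i)=\theta v_i$. It commutes with operators over $R$. It acts on functionals by $E_vH=\langle\delta H,v\rangle$, where $\delta H$ is the variational derivative.

A *bracket* has the form $(H,F)=\langle\delta H,B\,\delta F\rangle$, with $B$ a skew operator over $C$. It is *Poisson* if its Jacobiator $\sum_{\rm cyc}((H,F),K)$ vanishes. Two brackets are *compatible* if

$$\sum_{\rm cyc}\Big(\{(H,F),K\}+(\{H,F\},K)\Big)=0.$$

Constant linear combinations of pairwise compatible Poisson brackets are Poisson.

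From now on, $X,Y$ denote *field-independent* elements of $\mathfrak g$: their entries lie in $R$, enlarged if necessary. The letters $\xi,\eta$ denote elements with entries in $C$.

An *action* of $\mathfrak g$ on $C$ is an operator $A$ over $C$ such that the derivations $D_\xi=E_{A\xi}$ satisfy

$$[D_X,D_Y]=D_{[Y,X]}.$$

With this sign convention, which is that of [K], every module gives an action $D_Xw=X\cdot w$. Put $dH=A^\dagger\delta H$, so that

$$D_\xi H=\langle dH,\xi\rangle .$$

In [K], $dH$ is written $H^\sim$. Following [K, (5.34)], the action is *Poisson* for a bracket if

$$
D_X(H,F)-(D_XH,F)-(H,D_XF)=\langle[dH,dF]_{\mathcal O},X\rangle. \tag{2}
$$

The bracket is *invariant* if the left side of (2) vanishes.

### The theorem

On $R[u]$, with $u$ the coordinate on $\mathfrak g^*$, put

$$
\{H,F\}_1=\langle u,[\delta H,\delta F]\rangle,\qquad
\{H,F\}_2=\langle\delta H\cdot u,\ \mathcal O(\delta F\cdot u)\rangle .
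$$

For a module $V$, define $\nabla:V\times V^*\to\mathfrak g^*$ by $\langle x\nabla p,X\rangle=\langle p,X\cdot x\rangle$. On $R[x,p]$ put

$$
\begin{aligned}
\{H,F\}_\omega&=\langle\delta_xH,\delta_pF\rangle-\langle\delta_xF,\delta_pH\rangle,\\
\{H,F\}_V&=\big\langle x\nabla\delta_xH-\delta_pH\nabla p,\ \mathcal O(x\nabla\delta_xF-\delta_pF\nabla p)\big\rangle .
\end{aligned}
$$

These are the brackets (5.6), (6.3), (7.4) and (8.6) of [K].

**Theorem 1 (Kupershmidt).** *Let $\mathcal O$ be an $\mathcal O$-operator.*

1. *The brackets $\{\,,\}_2$ and $\{\,,\}_V$ are Poisson.*
2. *They are compatible with the Poisson brackets $\{\,,\}_1$ and $\{\,,\}_\omega$, respectively.*
3. *The actions of $\mathfrak g$ on $\mathfrak g^*$ and $V\oplus V^*$ are Poisson for $\{\,,\}_2$ and $\{\,,\}_V$.*
4. *The Clebsch map $u\mapsto x\nabla p$ carries $\{\,,\}_2$ to $\{\,,\}_V$.*
5. *If $\varphi:\mathfrak g\to\mathfrak g'$ is a homomorphism, then $\varphi\mathcal O\varphi^\dagger$ is an $\mathcal O$-operator, and $u\mapsto\varphi^\dagger u'$ preserves the quadratic brackets.*
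6. *If $\mathcal O$ has an inverse operator, then $\{H,F\}_0=\langle\mathcal O^{-1}\delta H,\delta F\rangle$ is a Poisson bracket compatible with both $\{\,,\}_1$ and $\{\,,\}_2$.*

## 3. The argument

Fix any action of $\mathfrak g$ on $C$. Write $h,f,k$ for $dH,dF,dK$.

**Lemma 2.** *For all $\xi,\eta$ with entries in $C$,*

$$
\langle D_\xi h,\eta\rangle-\langle D_\eta h,\xi\rangle=\langle h,[\eta,\xi]\rangle. \tag{3}
$$

*Proof.* For field-independent $X,Y$, this reads $D_XD_YH-D_YD_XH=D_{[Y,X]}H$, which is the definition of an action. For fixed $h$, the map

$$\xi\mapsto D_\xi h=\sum_{i,\theta}\frac{\partial h}{\partial(\theta w_i)}\,\theta(A\xi)_i$$

is an operator over $C$. Both sides of (3) are therefore integrals of bilinear operators in $\xi,\eta$, and substitution applies. ∎

For any skew operator $\mathcal O:\mathfrak g^*\to\mathfrak g$ over $R$, define

$$
\{H,F\}=\langle h,\mathcal Of\rangle=D_{\mathcal Of}H=-D_{\mathcal Oh}F. \tag{4}
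$$

This is the bracket with $B=A\mathcal OA^\dagger$. For every evolutionary derivation $E$, the Leibniz rule gives

$$
E\{H,F\}=\langle Eh,\mathcal Of\rangle-\langle Ef,\mathcal Oh\rangle. \tag{5}
$$

**Theorem 3.** *For every action and every skew $\mathcal O$ over $R$, the bracket (4) has the following properties.*

**(a)** *Its Jacobiator is $c_{\mathcal O}(h,f,k)$. In particular, it is Poisson if $\mathcal O$ is an $\mathcal O$-operator.*

**(b)** *It is compatible with every invariant bracket.*

**(c)** *It satisfies (2).*

**(d)** *Let $\varphi:\mathfrak g\to\mathfrak g'$ be a homomorphism, and let $\mathfrak g'$ act on $C'$. Let $\Phi:C\to C'$ be a morphism over $R$ with $\Phi D_X=D'_{\varphi X}\Phi$. Then $\Phi\{H,F\}=\{\Phi H,\Phi F\}'$, where the second bracket is defined by $\mathcal O'=\varphi\mathcal O\varphi^\dagger$.*

*Proof.* (a) Apply (5) with $E=D_{\mathcal Ok}$, relabel the second term cyclically, and use (3):

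$$
\sum_{\rm cyc}\{\{H,F\},K\}
=\sum_{\rm cyc}\Big(\langle D_{\mathcal Ok}h,\mathcal Of\rangle-\langle D_{\mathcal Of}h,\mathcal Ok\rangle\Big)
=\sum_{\rm cyc}\langle h,[\mathcal Of,\mathcal Ok]\rangle .
$$

(b) Write the invariant bracket as $(H,F)=P_FH$, with $P_F$ evolutionary. Invariance says that $D_X(H,F)=P_F\langle h,X\rangle-P_H\langle f,X\rangle$. Hence $d(H,F)=P_Fh-P_Hf$. Cyclic relabelling and (5) give

$$
\begin{aligned}
\sum_{\rm cyc}\{(H,F),K\}
&=\sum_{\rm cyc}\langle P_Fh-P_Hf,\mathcal Ok\rangle\\
&=\sum_{\rm cyc}\Big(\langle P_Kf,\mathcal Oh\rangle-\langle P_Kh,\mathcal Of\rangle\Big)
=-\sum_{\rm cyc}(\{H,F\},K).
\end{aligned}
$$

(c) By (4) and (5), the left side of (2) is

$$
\Big(\langle D_Xh,\mathcal Of\rangle-\langle D_{\mathcal Of}h,X\rangle\Big)
-\Big(\langle D_Xf,\mathcal Oh\rangle-\langle D_{\mathcal Oh}f,X\rangle\Big).
$$

By (3), this equals $\langle h,[\mathcal Of,X]\rangle-\langle f,[\mathcal Oh,X]\rangle=\langle[h,f]_{\mathcal O},X\rangle$.

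(d) Put $h'=d'(\Phi H)$ and $f'=d'(\Phi F)$. The hypothesis gives $\langle\Phi h,X\rangle=\langle h',\varphi X\rangle$, so $\Phi h=\varphi^\dagger h'$, and likewise for $f$. Hence

$$\Phi\{H,F\}=\langle\varphi^\dagger h',\mathcal O\varphi^\dagger f'\rangle=\langle h',\mathcal O'f'\rangle. \qquad ∎$$

## 4. Deduction of Theorem 1

### The classical brackets

We need the standard facts that the symplectic and affine Lie–Poisson brackets are Poisson and invariant. We include proofs to keep the paper self-contained.

*Constant brackets.* Let an abelian Lie algebra act by translations, so that $A=1$ and $d=\delta$. Theorem 3(a) shows that every skew $B$ over $R$ defines a Poisson bracket. This covers $\{\,,\}_\omega$ and $\{\,,\}_0$. For this action, (3) is the symmetry of second derivatives:

$$
\langle E_v\delta H,v'\rangle=\langle E_{v'}\delta H,v\rangle. \tag{6}
$$

On $V\oplus V^*$ we have $D_XH=\{H,\langle p,X\cdot x\rangle\}_\omega$. So $\{\,,\}_\omega$ is invariant by its Jacobi identity.

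*Affine brackets.* Let $b:\mathfrak g\to\mathfrak g^*$ be a *2-cocycle*, that is, a skew operator over $R$ with $\sum_{\rm cyc}\langle bX,[Y,Z]\rangle=0$. Equivalently, $b$ is skew and $b[X,Y]=X\cdot bY-Y\cdot bX$. The last identity says that

$$A_b\xi=\xi\cdot u-b\xi$$

is an action on $R[u]$. Put

$$
\beta(\xi,\eta)=\langle A_b\eta,\xi\rangle=\langle u,[\xi,\eta]\rangle+\langle b\xi,\eta\rangle,
\qquad (H,F)_b=\beta(\delta H,\delta F).
$$

The form $\beta$ is skew, so $A_b^\dagger=-A_b$. With $v_H=A_b\delta H$, the Leibniz rule gives

$$
((H,F)_b,K)_b=\beta([\delta H,\delta F],\delta K)
+\langle E_{v_K}\delta H,v_F\rangle-\langle E_{v_K}\delta F,v_H\rangle .
$$

In the cyclic sum, the first term vanishes by the Jacobi and cocycle identities in $\mathfrak g$. The other two cancel by (6). Thus $(\,,)_b$ is Poisson. It is invariant under $A_b$ because $D_XH=(H,\langle u,X\rangle)_b$. The case $b=0$ is $\{\,,\}_1$.

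### Proof of Theorem 1

For the modules $\mathfrak g^*$ and $V\oplus V^*$, the relation $D_XH=\langle dH,X\rangle$ gives, respectively,

$$dH=-\delta H\cdot u,\qquad dH=x\nabla\delta_xH-\delta_pH\nabla p .$$

So $\{\,,\}_2$ and $\{\,,\}_V$ are both instances of (4). **Parts 1, 2 and 3** are Theorem 3(a), (b) and (c).

**Parts 4 and 5** follow from Theorem 3(d), with $\varphi=\mathrm{id}$ in part 4. It suffices to check equivariance on the generators $u$, where it reads

$$
\begin{aligned}
\langle D_X(x\nabla p),Y\rangle&=D_X\langle p,Y\cdot x\rangle=-\langle p,[X,Y]\cdot x\rangle=\langle X\cdot(x\nabla p),Y\rangle,\\
\langle D'_{\varphi X}\varphi^\dagger u',Y\rangle&=-\langle u',[\varphi X,\varphi Y]\rangle=\langle X\cdot\varphi^\dagger u',Y\rangle .
\end{aligned}
$$

The operator $\mathcal O'$ is skew, and $c_{\mathcal O'}(h,f,k)=c_{\mathcal O}(\varphi^\dagger h,\varphi^\dagger f,\varphi^\dagger k)=0$. So it is an $\mathcal O$-operator.

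For **part 6**, put $b=\mathcal O^{-1}$. This operator is skew, and

$$
c_{\mathcal O}(bX,bY,bZ)=\sum_{\rm cyc}\langle bX,[Y,Z]\rangle, \tag{7}
$$

so $b$ is a 2-cocycle. The brackets $\{\,,\}_0$, $\{\,,\}_1$ and their sum $(\,,)_b$ are Poisson. Hence $\{\,,\}_0$ and $\{\,,\}_1$ are compatible.

Now apply Theorem 3(a) to the action $A_b$. Keep the notation $h=-\delta H\cdot u$ and $f=-\delta F\cdot u$. Then $A_b^\dagger\delta H=h+b\,\delta H$, so the bracket

$$
\langle h+b\,\delta H,\ \mathcal Of+\delta F\rangle=\{H,F\}_2+2\{H,F\}_1+\{H,F\}_0
$$

is Poisson. Expand its Jacobiator. Every term is already known to vanish except the mixed term of $\{\,,\}_2$ and $\{\,,\}_0$. So that term vanishes too. ∎

## 5. The three numbered theorems of [K]

This section is not needed for Theorem 1.

**Theorem 2.4 of [K] (Drinfeld [D]).** *In finite dimensions, a skew tensor $r=\sum a_i\otimes b_i$ solves the classical Yang–Baxter equation if and only if $\mathcal Of=\sum\langle f,b_i\rangle a_i$ is an $\mathcal O$-operator. If $r$ is nondegenerate, this holds if and only if $\mathcal O^{-1}$ is a 2-cocycle.*

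*Proof.* This is the standard argument. Skewness gives $\sum\langle f,a_i\rangle b_i=-\mathcal Of$. Pairing $h\otimes f\otimes k$ with $[r^{12},r^{13}]$, $[r^{12},r^{23}]$ and $[r^{13},r^{23}]$ therefore gives

$$\langle h,[\mathcal Of,\mathcal Ok]\rangle,\qquad \langle f,[\mathcal Ok,\mathcal Oh]\rangle,\qquad \langle k,[\mathcal Oh,\mathcal Of]\rangle .$$

Their sum is $c_{\mathcal O}(h,f,k)$. Now use (1) and (7). ∎

**Theorem 5.39 of [K], for any action.** *For any bracket, and with any bilinear operator on $\mathfrak g^*$ in place of $[\,,]_{\mathcal O}$, it suffices to check (2) on the linear functionals $\langle w,Y\rangle$ and $\langle w,Z\rangle$, with $Y,Z$ arbitrary field-independent vectors.*

*Proof.* Put $v=AX$. Expand the left side of (2) by the Leibniz rule. The terms in which an evolutionary derivation acts on $\delta H$ or $\delta F$ cancel by (6), leaving

$$
\langle\delta H,(E_vB)\,\delta F\rangle-\langle\delta H,E_{B\delta F}\,v\rangle+\langle\delta F,E_{B\delta H}\,v\rangle .
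$$

Here $E_v$ acts on the coefficients of $B$. This expression is the integral of a bilinear operator in $\delta H,\delta F$, and so is the right side of (2). The linear case says that they agree on new indeterminates $Y,Z$. Substitution finishes the proof. ∎

**Theorem 5.55 of [K]** states that $(\,,)_b$ is invariant under the action $A_b$. This was proved in §4.
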